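\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[textwidth=16cm,textheight=23cm,marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Quot}{Quot}
\newcommand{\kk}{\Bbbk}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\spann}[1]{\langle #1\rangle}

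\begin{document}

\title[Commuting matrices: size eight and the stable range]{Components of varieties of commuting matrices:\\ size eight and the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible components of the variety of $n$-tuples of commuting $8\times 8$ matrices for every $n$, and hence those of the Quot schemes of eight points. There are at most $27$ components, and a generically nonreduced one exists only for $n=4$. For matrices of size $d\leq 8$ the list of components does not change once $n\geq d$. We show that for large $d$ new components still appear when $n$ has order $d^2$. This order is optimal, and it answers a question of Jelisiejew and \v{S}ivic in the negative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C_n(\MM_d)$ be the scheme of $n$-tuples of commuting $d\times d$ matrices over an algebraically closed field $\kk$ of characteristic zero. Its points are modules of degree $d$ over a polynomial ring, equipped with a basis. Each irreducible component is built by direct sums from \emph{elementary} components, on which every matrix has a single eigenvalue.

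The scheme $C_2(\MM_d)$ is irreducible~\cite{MT}, and so is $C_3(\MM_d)$ for $d\leq 10$~\cite{Siv}. For $n\geq4$ reducibility starts at $d=4$~\cite{Ger,Gur}. Jelisiejew and \v{S}ivic~\cite{JS} found all components for $d\leq 7$ and arbitrary $n$, and suggested $d=8$ as the next case. To our knowledge, the published classifications for arbitrary $n$ and $d>7$ concern only cyclic modules, that is, Hilbert schemes: see~\cite{CEVV} for $d=8$ and~\cite{GKS} for $d=9,10$.

Two kinds of loci suffice in degree eight. Their general modules have $r$ generators and an $s$-dimensional socle. The locus $\cZ^n_{r,s}$ parameterizes modules killed by the square of a maximal ideal. The locus $\cW^n_{r,c,s}$ parameterizes modules with three layers, of dimensions $r,c,s$, in which only one generator reaches the middle layer. Both come from~\cite{JS} and are defined in \S\ref{ssec:examples}.

\begin{maintheorem}\label{thm:A}
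The elementary components of $C_n(\MM_8)$ are the loci in Table~\ref{tab:elem} with $n\geq n_0$, and their transposes. The total number of irreducible components is
\[
1,\ 6,\ 16,\ 23,\ 25,\ 27\qquad\text{for}\qquad n\leq3,\ n=4,\ n=5,\ n=6,\ n=7,\ n\geq8,
\]
respectively. Every component other than $\cZ^4_{4,4}\subset C_4(\MM_8)$ has a smooth point.
\end{maintheorem}

\begin{table}[h]
\centering\small
\begin{tabular}{lccccccc}
locus & $\cZ^n_{4,4}$ & $\cW^n_{1,4,3}$ & $\cZ^n_{3,5}$ & $\cW^n_{3,2,3}$ & $\cW^n_{2,2,4}$ & $\cW^n_{2,3,3}$ & $\cZ^n_{2,6}$\\\midrule
$n_0$ & 4&4&5&5&6&6&8\\
dimension & $17n+16$ & $8n+49$ & $16n+15$ & $12n+32$ & $11n+33$ & $10n+40$ & $13n+12$
\end{tabular}
\smallskip
\caption{Elementary components in degree $8$. Only the first is its own transpose.}\label{tab:elem}
\end{table}

The first two loci were known to be components, by~\cite{JS} and~\cite{IE,CEVV}. The last assertion of Theorem~\ref{thm:A} corrects a statement in~\cite{JS}. It is proved there that $\cZ^4_{4,4}$ is generically nonreduced, and the same is asserted for $\cZ^n_{4,4}$ with $n\geq5$. Example~\ref{ex:44} shows that the latter assertion is false. We use only the result for $n=4$.

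Let $\Quot_r^d$ be the scheme of degree $d$ quotients of $\mathcal{O}_{\mathbb{A}^n}^{\oplus r}$. Sorting the components by the number of generators gives Table~\ref{tab:quot}.

\begin{table}[h]
\centering
\begin{tabular}{lcccccc}
 & $r=1$ & $r=2$ & $r=3$ & $r=4$ & $r=5$ & $r\geq6$\\\midrule
$n\leq3$ &1&1&1&1&1&1\\
$n=4$ &2&4&5&6&6&6\\
$n=5$ &2&6&13&15&16&16\\
$n=6$ &2&9&18&22&23&23\\
$n=7$ &2&10&19&23&25&25\\
$n\geq8$ &2&11&20&24&26&27
\end{tabular}
\smallskip
\caption{Number of components of $\Quot^8_r$.}\label{tab:quot}
\end{table}

Appending a zero matrix defines an injection from the components of $C_n(\MM_d)$ to those of $C_{n+1}(\MM_d)$. Let $\nu(d)$ be the least positive integer such that this map is bijective for all $n\geq\nu(d)$. Jelisiejew and \v{S}ivic observed that $\nu(d)\leq\lfloor d^2/4\rfloor+1$ and asked whether $\nu(d)\leq d$~\cite[Introduction]{JS}. Their classification and Theorem~\ref{thm:A} give $\nu(d)=d$ for $4\leq d\leq8$. In general, however, the quadratic bound has the right order.

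\begin{maintheorem}\label{thm:B}
If $a\geq60$ is even and $d\geq288a+26$, then $\nu(d)>10a^2+12$. Consequently, for all sufficiently large $d$,
\[
10^{-4}d^2\ \leq\ \nu(d)\ \leq\ \lfloor d^2/4\rfloor+1 .
\]
\end{maintheorem}

The late components come from a pair of modules over a wild Kronecker quiver, at which the space of homomorphisms jumps by a bounded amount along a locus of codimension of order $d^2$. We determine neither the best constant in Theorem~\ref{thm:B} nor the first $d$ with $\nu(d)>d$. The classification for $d=9$ also remains open.

Section~\ref{sec:prelim} lists the results we quote. Some of those from~\cite{JS} are computer-assisted, while the arguments given here need no computer. Section~\ref{sec:struct} contains deformation and tangent space lemmas valid in any degree. Theorem~\ref{thm:B} is proved in Section~\ref{sec:late} and Theorem~\ref{thm:A} in Section~\ref{sec:eight}. These two sections are independent of each other.

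\section{Notation}

\begin{center}
\begin{tabular}{@{}ll@{}}
Symbol & Meaning\\\midrule
$\xx=(x_1,\ldots,x_n)$ & commuting operators on a $d$-dimensional space $V$\\
$S$, $\mm$, $W$ & polynomial ring in $n$ variables, ideal of the origin, space of linear forms\\
$M$, $M^\vee$ & the $S$-modules defined by $\xx$ and by its transpose\\
$v\otimes\theta$ & the operator $v'\mapsto\theta(v')v$, for $v\in V$ and $\theta\in V^*$\\
$v^*$ & the coordinate functional of a vector $v$ in a given basis\\
$\Gamma_n$ & product of $\GL_d$ and the group of affine changes of variables
\end{tabular}
\end{center}

\section{Preliminaries}\label{sec:prelim}

Borrowing a term used for finite schemes, we call a tuple \emph{cleavable} if it lies on a non-elementary component. This condition is closed and invariant under transposition.

\subsection{Known results}

\begin{enumerate}
\item[(P1)] Components are stable under conjugation and polynomial substitutions. Two $n$-tuples generating the same algebra lie on the same components \cite[\S4.3]{JS}.
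\item[(P2)] Direct sums give a bijection between components of $C_n(\MM_d)$ and multisets of elementary components whose degrees add up to $d$. If all summands have smooth points, so does their sum \cite[\S4.4, \S6.5]{JS}; see also~\cite{CBS}.
\item[(P3)] The components of $\Quot^d_r$ correspond to those components of $C_n(\MM_d)$ whose general module can be generated by $r$ elements. If $M=S^{\oplus r}/K$, then $\dim T_\xx C_n(\MM_d)=\dim\Hom_S(K,M)+d^2-rd$ \cite[\S3.2, \S3.4]{JS}.
\item[(P4)] Let $d>4$. A nilpotent tuple is cleavable if $x_1$ has at most two Jordan blocks, or if its largest block is more than twice as large as every other block \cite[\S4.5]{JS}.
\item[(P5)] For $n\leq3$ the scheme $C_n(\MM_8)$ is irreducible~\cite{MT,Siv}.
\item[(P6)] For $n\geq4$ the Hilbert scheme of eight points on $\mathbb{A}^n$ has exactly one elementary component. It parameterizes algebras with Hilbert function $(1,4,3)$~\cite{CEVV}, and for $n=4$ it has a smooth point~\cite{IE}.
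\item[(P7)] For $d\leq7$ all components have smooth points. There are no elementary components for $d=2,3$, and for $d=4$, $n\geq4$ the only one is $\cZ^n_{2,2}$. For $r=1,2,\ldots$ the numbers of components of $\Quot^7_r$ are
\[
(1,2),\quad(1,4,7,8),\quad(1,5,9,11),\quad(1,6,10,12,13)
\]
for $n=4$, $5$, $6$ and $n\geq7$ respectively, the last entry repeating \cite[Tables 1, 2 and \S6.4]{JS}.
\item[(P8)] The locus $\cZ^4_{4,4}$ is a generically nonreduced component of $C_4(\MM_8)$ \cite[\S6.5]{JS}.
\end{enumerate}

\subsection{Changing the number of matrices}

\begin{lemma}\label{lem:sub}
If the entries of $\xx$ lie in the algebra generated by a cleavable tuple $\xx'$ of any length, then $\xx$ is cleavable.
\end{lemma}
\begin{proof}
Apply all polynomial maps of bounded, sufficiently large degree to all points of a non-elementary component through $\xx'$. The result is an irreducible set containing $\xx$ and a tuple in which some matrix has two eigenvalues.
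\end{proof}

\begin{lemma}\label{lem:ext}
Each component $Z$ of $C_n(\MM_d)$ is dominated by a unique component $Z^+$ of $C_{n+1}(\MM_d)$ under the map forgetting the last matrix. The component $Z^+$ is elementary if and only if $Z$ is, and it has a smooth point if $Z$ does. The function $\nu$ is nondecreasing and satisfies $\nu(d)\leq\lfloor d^2/4\rfloor+1$.
\end{lemma}
\begin{proof}
The fibres of the forgetful map are centralizers. Take a dense open subset of $Z$ which meets no other component and on which the centralizer has constant dimension. Its preimage is a vector bundle up to nilpotents, and is a vector bundle over the smooth locus. Let $Z^+$ be the closure of this preimage. It is also the only component containing $Z\times\{0\}$. By (P1), being elementary can be tested on the first matrix.

Let $m>n$. By (P2), and since there is an elementary component of degree one, $C_n(\MM_d)$ and $C_m(\MM_d)$ have equally many components if and only if the numbers of elementary components agree in all degrees at most $d$. Hence $\nu$ is nondecreasing.

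Finally, let $n\geq\lfloor d^2/4\rfloor+1$ and let $Z'$ be a component of $C_{n+1}(\MM_d)$. By Schur's bound on commutative subalgebras~\cite{Sch}, at a general point of $Z'$ the last matrix is a linear combination of the others. If $Z$ is a component containing the image of $Z'$, then $Z'$ is the closure of $\{(\xx,\sum\lambda_ix_i)\mid\xx\in Z,\ \lambda_i\in\kk\}$. So $Z'=Z^+$.
\end{proof}

\section{Structural results on $C_n(\MM_d)$}\label{sec:struct}

\subsection{Three deformations}

In this subsection $\xx$ is nilpotent and $d\geq2$. We regard $V$ as a $\kk[t]$-module with $t=x_1$.

\begin{lemma}\label{lem:rankone}
If $v\in V$ and $\theta\in V^*$ are killed by $x_2,\ldots,x_n$, then $(x_1+\lambda v\otimes\theta,x_2,\ldots,x_n)$ commutes for all $\lambda$. If $\theta(v)\neq0$, then $\xx$ is cleavable.
\end{lemma}
\begin{proof}
The first claim is clear. If $\theta(v)\neq0$, then $v\otimes\theta$ has two eigenvalues, so $x_1+\lambda v\otimes\theta$ has at least two for general $\lambda$.
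\end{proof}

\begin{lemma}\label{lem:sqzero}
Suppose that $x_ix_j=0$ for all $i,j\geq2$ and that $\mm^2M\neq0$. Then $\xx$ is cleavable.
\end{lemma}
\begin{proof}
Put $N=\sum_{i\geq2}\im x_i$. Then $x_1$ is block triangular with respect to $N$, and $x_i\in\Hom_{\kk[t]}(V/N,N)$ for $i\geq2$. Keep the off-diagonal block of $x_1$, and deform each cyclic summand $\kk[t]/(t^k)$ of $N$ and of $V/N$ to $\kk[t]/(t^{k-1}(t-\lambda))$. For every $\lambda$, the homomorphisms between summands of lengths $k,k'$ form a space of dimension $\min(k,k')$. So the spaces $\Hom_{\kk[t]}(V/N,N)$ form a vector bundle on the $\lambda$-line, and $x_2,\ldots,x_n$ extend to sections. As $\mm^2M\neq0$, some summand has length at least two. The deformed $x_1$ therefore has eigenvalues $0$ and $\lambda$.
\end{proof}

The next deformation extends the one used for Jordan type $(4,2,1)$ in~\cite[\S6.2]{JS}.

\begin{lemma}\label{lem:four}
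Let $V=\kk[t]e\oplus V'$ as a $\kk[t]$-module, with $\dim\kk[t]e=4$. Suppose that $x_ie\in V'$, $t^2x_ie=0$ and $(te)^*x_i=0$ for all $i\geq2$. Put $\theta_i=(t^2e)^*x_i$. If $(tx_ie)\otimes\theta_j$ is symmetric in $i,j\geq2$, then $\xx$ is cleavable.
\end{lemma}
\begin{proof}
Let $z_1=t^2e\otimes(t^2e)^*$ and $z_i=-te\otimes\theta_i$ for $i\geq2$. Products of distinct $z$'s vanish, and $[z_1,x_i]=t^2e\otimes\theta_i=-[x_1,z_i]$. For $i,j\geq2$ both $z_jx_i=-te\otimes(t^2e)^*x_jx_i$ and $x_iz_j=-(tx_ie)\otimes\theta_j$ are symmetric in $i,j$. So the matrices $x_i+\lambda z_i$ commute, and the first has eigenvalues $0$ and $\lambda$.
\end{proof}

\subsection{Tangent vectors at square-zero tuples}

Call a subspace $U\subset\Hom(Q,P)$ \emph{nondegenerate} if its elements have no common kernel and their images span $P$. A basis of $U$ is a commuting tuple on $Q\oplus P$. A tangent vector at this tuple is a linear map $u\mapsto z_u$ with $[u,z_v]=[v,z_u]$ for all $u,v\in U$. The block $Q\to P$ of $z_u$ is arbitrary. The blocks $D_u\in\End Q$, $E_u\in\End P$ and $F_u\colon P\to Q$ must satisfy
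\begin{equation}\label{eq:tan}
uF_v=vF_u,\qquad F_uv=F_vu,\qquad uD_v-E_vu=vD_u-E_uv .
\end{equation}
A solution $(D,E)$ is \emph{inner} if $(D_u,E_u)=(Tu,-uT)$ for some $T\colon P\to Q$; these come from conjugation. It is \emph{central} if $uD_v=E_vu$ for all $u,v$. It is \emph{scalar} if $D_u$ and $E_u$ are multiplication by $\ell(u)$ for some $\ell\in U^*$.

We will use the following observation twice. Let $u$ range over a family of linear maps with no common kernel, and $v$ over a jointly surjective family. Then
\begin{equation}\label{eq:factor}
uf_v=g_uv\ \text{ for all }u,v\quad\Longrightarrow\quad f_v=Tv\ \text{ and }\ g_u=uT\ \text{ for some }T.
\end{equation}
Indeed, $T(\sum v_iq_i)=\sum f_{v_i}q_i$ is well defined, as one sees by applying every $u$.

\begin{lemma}[Doubling]\label{lem:double}
Let $H\subset\Hom(Q,P)$ be nondegenerate and let $U=H\otimes\MM_2\subset\Hom(Q^2,P^2)$.
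\begin{enumerate}
\item[(a)] A linear map $f\colon U\to Q^2$ with $uf(v)=vf(u)$ is zero. So is a linear map $f\colon U\to(P^2)^*$ with $f(u)v=f(v)u$.
\item[(b)] Every solution $(D,E)$ of~\eqref{eq:tan} is the sum of an inner and a central solution.
\item[(c)] A pair $(D,E)$ with $uD=Eu$ for all $u\in U$ has the form $(D_0\otimes1,E_0\otimes1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $u\in H$ let $u_{ij}$ denote $u$ placed in block $(i,j)$, and put $i'=3-i$. The maps $u_{k'j}$ and $v_{kl}$ land in different summands, so in (a) we get $u_{k'j}f(v_{kl})=0$ for all $u,j$. Thus $f=0$. The second half of (a) is dual, and (c) follows by comparing blocks.

For (b), we denote blocks by superscripts. Block $(p,q)$ of the equation for $u_{ij},v_{kl}$ reads
\[
\delta_{pi}\,uD(v_{kl})^{jq}-\delta_{qj}\,E(v_{kl})^{pi}u=\delta_{pk}\,vD(u_{ij})^{lq}-\delta_{ql}\,E(u_{ij})^{pk}v .
\]
For $(i,j)=(p,q)=(k',l')$ this gives $uD(v_{kl})^{l'l'}=E(v_{kl})^{k'k'}u$. Subtracting a central solution, we make these two blocks zero for all $v,k,l$. For $(i,j)=(k',l')$ and $(p,q)=(k',l)$ it gives $uD(v_{kl})^{l'l}=-E(u_{k'l'})^{k'k}v$. By~\eqref{eq:factor}, there are maps $T^{l'k}$ with $D(v_{kl})^{l'l}=T^{l'k}v$ and $E(u_{k'l'})^{k'k}=-uT^{l'k}$. Subtract the inner solution with these four blocks. Now row $l'$ of $D(v_{kl})$ and column $k'$ of $E(v_{kl})$ vanish for all $v,k,l$. Taking $(i,j)=(k',l)$ and $p=k'$ shows that row $l$ of $D(v_{kl})$ vanishes too. So $D=0$, and then $E=0$ by (a).
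\end{proof}

\section{Gradings and components for many matrices}\label{sec:late}

\subsection{A pair of Kronecker modules}

Fix an even $a\geq60$. Let $A=\kk^a$, and let $X$ be a vector space with basis $y_0,\ldots,y_{11}$. A \emph{Kronecker module} is a graded $\kk[X]$-module concentrated in degrees $0$ and $1$. Given $\alpha_1,\ldots,\alpha_{11}\in\End A$ and $\alpha_0=1$, we define two such modules. The module $N$ has $N_0=N_1=A$, with $y_j$ acting by $\alpha_j$. The module $N'$ has $N'_1=A^{11}\oplus\kk$ and
\[
N'_0=\{\phi\in\Hom(X,N'_1)\mid\sigma(\phi)=0\},\qquad\sigma(\phi)=\sum_{i=1}^{11}\bigl(\phi(y_i)_i-\alpha_i\phi(y_0)_i\bigr)\in A,
\]
with $y\cdot\phi=\phi(y)$. Here the outer subscript $i$ denotes the component in the $i$-th copy of $A$.

The summand $\kk\subset N_1'$ gives a direct summand $\omega=X^*\oplus\kk$ of $N'$, dual to $\kk[X]/(X)^2$. The other summand is the Auslander--Reiten translate of $N$~\cite{ARS}. This fact motivates the construction but is not used.

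Let $H$ be the space of degree zero homomorphisms $N\to N'$. Such a map is determined by its degree one part $\xi=(\xi_1,\ldots,\xi_{11},\xi_*)\colon A\to A^{11}\oplus\kk$, because it sends $v\in N_0$ to $y\mapsto\xi(yv)$. The only condition on $\xi$ is $\sum[\xi_i,\alpha_i]=0$.

\begin{lemma}\label{lem:N}
For general $\alpha_1,\ldots,\alpha_{11}$ the following hold.
\begin{enumerate}
\item[(a)] The maps $\alpha_0,\ldots,\alpha_{11}$ are independent and generate $\End A$. Hence $\dim H=10a^2+a+1$.
\item[(b)] The space $X\subset\Hom(N_0,N_1)$ satisfies the conclusions of Lemma~\ref{lem:double}(a), and each solution $(D,E)$ of~\eqref{eq:tan} for $X$ is the sum of an inner and a scalar one.
\item[(c)] The space $H\subset\Hom_\kk(N,N')$ is nondegenerate. Already its elements with image in $\omega$ have no common kernel.
\item[(d)] The map $X^*\otimes N'_0\to\Lambda^2X^*\otimes N'_1$ is surjective.
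\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is clear. Part (b) is an open condition on twelve-dimensional subspaces of $\Hom(N_0,N_1)$. By Lemma~\ref{lem:double} it holds for $H_0\otimes\MM_2$, where $H_0$ is spanned by the identity and two generators of the algebra $\MM_{a/2}$.

(c) The functional $\xi_*$ is arbitrary, which gives the claim about kernels. Since $XN_0'=N_1'$, it remains to find $v\in N_0$ with $Hv=N'_0$. Let $e_1,\ldots,e_a$ be a basis of $A$. Put $v=e_1$ and $B=\spann{e_1,\ldots,e_{12}}$. On the vector space of tuples $\alpha$ with all $\alpha_iv\in B$, the following condition is open:
\begin{equation}\label{eq:expand}
\text{if }g\in\End A\text{ and }\im[\alpha_i,g]\subset B\text{ for all }i,\text{ then }g\in\kk+v\otimes A^* .
\end{equation}
To see that it can be satisfied, let $\alpha_1$ be diagonal with distinct entries and let $\alpha_2$ be the shift $e_k\mapsto e_{k-1}$, $e_1\mapsto 0$. Let $\alpha_3$ kill $e_1$ and send $e_k$ to $e_{k+11}$ for $2\leq k\leq12$. The condition for $\alpha_1$ shows that $g$ preserves $B$ and is diagonal on $A/B$. The condition for $\alpha_2$ makes it scalar on $A/B$. After subtracting this scalar we have $\im g\subset B$ and $\alpha_3(\im g)\subset B$, so $\im g\subset\kk v$.

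Thus a general $\alpha$ admits a vector $v$ such that $B=Xv$ has dimension $12$ and~\eqref{eq:expand} holds. Then $Hv\supset X^*$. Suppose that a functional $\phi\mapsto\sum_{i,j}\beta_{ij}(\phi(y_j)_i)$, with $\beta_{ij}\in A^*$, kills $Hv$. Then $\sum_{i,j}\beta_{ij}(\xi_i\alpha_jv)=\tr(g\sum[\xi_i,\alpha_i])$ for some $g$ and all $\xi$. In other words, $[\alpha_i,g]=\sum_j\alpha_jv\otimes\beta_{ij}$. By~\eqref{eq:expand} we may take $g=v\otimes\beta$. Our functional is then $\beta\circ\sigma$, which vanishes on $N'_0$.

(d) A functional killing the image is a skew tensor of the form $\sum y_j\otimes(\beta_j\circ\sigma)$, with $\beta_j\in A^*$. On the first copy of $A$, skew-symmetry says that $(\sum y_j\beta_j)(y_1-y_0\alpha_1)=0$ in $\kk[X]\otimes A^*$. Since $\det(y_1-y_0\alpha_1)\neq0$, all $\beta_j$ vanish.
\end{proof}

\subsection{A bigraded point}

Fix a general $\alpha$. Put $L=N\otimes\kk^2$, $L'=N'\otimes\kk^2$ and $V=L\oplus L'$, so that $d=288a+26$. Let $U=H\otimes\MM_2$, $h=\dim U$ and $m=12+h$. The elements $y_0,\ldots,y_{11}$, followed by a general basis of $U$, form a tuple $\xx\in C_m(\MM_d)$.

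Give $L_i$ bidegree $(i,0)$ and $L'_i$ bidegree $(i,1)$. Then $X$ acts with bidegree $(1,0)$ and $U$ with bidegree $(0,1)$. Let $Y_m\subset C_m(\MM_d)$ be the subscheme where the first twelve matrices have components only in bidegrees $(1,0),(0,1),(1,1)$, and the others only in bidegrees $(0,1),(1,1)$. Define $Y_n$ in the same way for any $n\geq12$.

\begin{lemma}\label{lem:cent}
The centralizer of $\xx$ is $\kk\oplus X\oplus U\oplus\Hom(L_0,L'_1)$.
\end{lemma}
\begin{proof}
We treat each value of the second degree separately. A map $z\colon L'\to L$ commuting with $U$ kills $UL=L'$, so it is zero. A map $L_1\to L'_0$ commuting with $X$ kills $XL_0=L_1$. So the maps $L\to L'$ contribute $U\oplus\Hom(L_0,L_1')$.

If $z$ preserves $L$ and $L'$, then by Lemma~\ref{lem:double}(c) it comes from a pair of $\kk[X]$-endomorphisms of $N$ and $N'$. The component $\omega\to\omega$ is multiplication by an element of $\kk\oplus X$, which we subtract from $z$. Then $\xi z=0$ for all $\xi\in H$ with image in $\omega$. By Lemma~\ref{lem:N}(c), $z$ vanishes on $N$, and hence on $HN=N'$.
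\end{proof}

The next result is a bigraded variant of Jelisiejew's criterion of trivial negative tangents~\cite{Jel}; see also \cite[\S5]{JS}.

\begin{proposition}\label{prop:smooth}
The action map $\Gamma_m\times Y_m\to C_m(\MM_d)$ is smooth at $(1,\xx)$.
\end{proposition}
\begin{proof}
A tangent vector at $\xx$ consists of operators $z_y$ for $y\in X$ and $z_u$ for $u\in U$. We say that it has \emph{weight} $(i,j)$ if each $z_y$ has bidegree $(i+1,j)$ and each $z_u$ has bidegree $(i,j+1)$. Call a weight \emph{bad} if $j<0$ or $i+j<0$. We first show that all tangent vectors of bad weight are tangent to $\Gamma_m\xx$.

\emph{Weights $(i,-2)$.} These vectors vanish by Lemma~\ref{lem:double}(a).

\emph{Weights $(i,-1)$.} By Lemma~\ref{lem:double}(b), after an infinitesimal conjugation each $z_u$ commutes with $U$. Then so does $[z_y,u]=[z_u,y]$, which means that $uz_yv+vz_yu=0$ for all $u,v\in U$. Taking $u$ and $v$ in different block rows gives $z_y=0$. So $z_u\in\kk\oplus X$ by Lemma~\ref{lem:cent}, and the vector comes from an affine change of variables.

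\emph{Weights $(-2,1)$ and $(-2,0)$.} Here $z_u=0$, and $z_y|_L=0$ by Lemma~\ref{lem:N}(b). Then $z_yu=uz_y=0$, so $z_y=0$.

\emph{Weight $(-1,0)$.} Apply Lemma~\ref{lem:N}(b) to the four blocks of $z_y|_L$. After a conjugation we get $z_y|_L=1\otimes\Lambda_y$ with $\Lambda_y\in\MM_2$. On $L_1$ we have $yz_u=u\Lambda_y-z_yu$. Take $u=\xi\otimes(w'\otimes\theta)$, where $w'\in\kk^2$ and $\theta\in(\kk^2)^*$, and evaluate on $v\otimes w$ with $v\in N_1$ and $\theta(w)=0$. Writing $\ell(y)=\theta(\Lambda_yw)$, we find that the map $y\mapsto\ell(y)\xi(v)$ belongs to $N'_0$. The vectors $\xi(v)$ span $N'_1$, so $\ell(y_i)=\ell(y_0)\alpha_i$ for all $i$, and $\ell=0$. Hence each $\Lambda_y$ is scalar, and after a translation it is zero.

Now $yz_u=-z_yu$ on $L_1$. By~\eqref{eq:factor}, a conjugation by some $T\colon L'_1\to L'_0$ makes $z_u=0$. Then $z_yu=0$ for all $u$, so $z_y=0$. This proves the claim.

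Use linear coordinates centred at $\xx$, and let $\mathfrak n$ be the maximal ideal of $\xx$. The ideal $I$ of $Y_m$ in $C_m(\MM_d)$ is generated by the coordinates on the bad weight spaces. Weights which are not bad form a monoid. So in a commutativity equation of bad weight, each quadratic monomial contains a bad coordinate, and the linear part lies in $\mathfrak nI$. By Nakayama's lemma, $I$ is locally generated by coordinates whose differentials form a basis of the dual of the bad part of $T_\xx C_m(\MM_d)$. The map $\Gamma_m\times C_m(\MM_d)\to C_m(\MM_d)$ is smooth. By the claim, these generators have independent differentials on its fibre $\{(\gamma,\gamma^{-1}\xx)\}$ at $(1,\xx)$. Hence its restriction to their zero scheme is smooth there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $n=12+10a^2$ and let $\pi\colon C_m(\MM_d)\to C_n(\MM_d)$ be the projection. Choose a component $Z'$ of $Y_m$ through $\xx$. By Proposition~\ref{prop:smooth}, $Z=\overline{\Gamma_mZ'}$ is a component of $C_m(\MM_d)$. We show that $\overline{\pi(Z)}$ is not a component. The theorem then follows from Lemma~\ref{lem:ext}, since $10/288^2>10^{-4}$.

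\emph{The jump locus.} Let $\mathcal B$ be the affine space of pairs of Kronecker module structures on the graded spaces $L$ and $L'$, and let $b_0$ be the given pair. The degree zero homomorphisms for $b\in\mathcal B$ form the kernel $U_b$ of a linear map
\[
\delta_b\colon\Hom(L_0,L'_0)\oplus\Hom(L_1,L'_1)\to X^*\otimes\Hom(L_0,L'_1).
\]
The dimension of the source exceeds that of the target by $4(10a^2+a)=h-4$. So $\delta_{b_0}$ has corank four. Let $J=\{b\mid\dim U_b\geq h\}$.

Consider the $44a^2$-dimensional slice of $\mathcal B$ on which $L'$ is fixed and the maps $\alpha_i\otimes1$ on $L$, for $i\geq1$, are replaced by arbitrary maps $\alpha'_i$. On this slice $\coker\delta_b$ has the dimension of $\{g\mid\alpha'_ig=g(\alpha_i\otimes1)\text{ for all }i\}$. The tuple $\alpha$ is a simple representation of the free algebra. So this dimension is at least four only if $\alpha'$ is conjugate to $\alpha\otimes1$. That conjugacy class has dimension less than $4a^2$. Hence $J$ has codimension greater than $40a^2$ near $b_0$.

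\emph{The equations of $Y_n$.} Taking components of bidegree $(1,0)$ maps $Y_n$ to $\mathcal B$. The components of bidegree $(1,1)$ are free, and the equations are linear in those of bidegree $(0,1)$. Near $b_0$, the equations among the first twelve matrices are independent, by Lemma~\ref{lem:N}(d). The remaining equations say that the $(0,1)$-component of each further matrix lies in $\ker\delta_b$. Over a neighbourhood of $b_0$, the scheme $Y_n$ is therefore cut out of a vector bundle by $4(n-12)=40a^2$ equations. Let $Z''$ be a component of $Y_n$ containing $\pi(Z')$. By the codimension bound, $Z''$ does not lie over $J$.

\emph{Centralizers.} Let $\kappa=1+m+\dim\Hom(L_0,L'_1)$. For a matrix unit $e$, the map $u\mapsto[u,e]$ has rank at most $2d\leq10a^2$. So $10a^2$ general elements of $U$ give its whole image. The centralizer of a tuple is the orthogonal complement of $\sum_i[x_i,\MM_d]$ under the trace form. Hence $\pi(\xx)$ and $\xx$ have the same centralizer, which has dimension $\kappa$ by Lemma~\ref{lem:cent}.

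A general point of $Z''$ degenerates to its weight zero part under a one-parameter subgroup of $\Gamma_n$. The centralizer of the limit is bigraded. By semicontinuity, none of its pieces has larger dimension than the corresponding piece for $\pi(\xx)$. The piece of bidegree $(0,1)$ is $U_b$ with $b\notin J$, so it is strictly smaller. Thus a general point of $Z''$ has a centralizer of dimension less than $\kappa$.

On the other hand, a general point of $Z'$ commutes with $1$, with its own $m$ entries and with $\Hom(L_0,L'_1)$, and these are independent. So every point of $\overline{\Gamma_n\pi(Z')}$ has a centralizer of dimension at least $\kappa$. It follows that $\overline{\Gamma_n\pi(Z')}\subsetneq\overline{\Gamma_nZ''}$.

Finally, adding multiples of the last $m-n$ matrices to the first $n$ is an action of a connected group on $Y_m$, so it preserves $Z'$. A general $n\times m$ matrix has the form $g\cdot(I_n\,|\,*)$ with $g\in\GL_n$. Hence $\overline{\pi(Z)}=\overline{\Gamma_n\pi(Z')}$, and this set is not a component.
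\end{proof}

\section{Results specific for degree eight}\label{sec:eight}

\subsection{The elementary components}\label{ssec:examples}

Let $V=Q\oplus P$ with $\dim Q=r$ and $\dim P=s$. The locus $\cZ^n_{r,s}$ is the closure of $\Gamma_n\cdot\Hom(Q,P)^n$. Next let $V=\kk e\oplus G\oplus C\oplus P$, with summands of dimensions $1,r-1,c,s$. For $c_1,\ldots,c_n\in C$ and $\mu\colon\Sym^2C\to P$, any operators satisfying
\begin{equation}\label{eq:shape}
x_ie\in c_i+P,\qquad x_iG\subset P,\qquad x_i|_C=\mu(c_i,-),\qquad x_iP=0
\end{equation}
commute. The locus $\cW^n_{r,c,s}$ is the closure of the union of the $\Gamma_n$-orbits of such tuples. Both loci are irreducible.

Consider the loci of Table~\ref{tab:elem}, for any $n\geq4$. A general tuple in $\Hom(Q,P)^n$ has $\mm M=(0:\mm)_M=P$. For a general tuple~\eqref{eq:shape}, the $c_i$ span $C$, and the flag $P\subset C+P\subset G+C+P$ equals $(0:\mm)_M\subset\mm M\subset(0:\mm^2)_M$. Counting flags and parameters, as in \cite[\S6.1, \S6.3]{JS}, gives
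\[
\dim\cZ^n_{r,s}=(n+1)rs+n,\qquad\dim\cW^n_{r,c,s}=n(rs+c+1)+s\tbinom{c+1}2+rs+rc+cs+r-1 .
\]
With the transposes we obtain thirteen loci. They are distinguished by the dimensions of $M/\mm M$, $(0:\mm)_M$ and $\mm^2M$ at a general nilpotent point.

In each example below we exhibit a point of a locus at which the tangent space to $C_n(\MM_8)$ has dimension at most that of the locus. The locus is then a component with a smooth point.

\begin{example}[$\cZ^8_{2,6}$]\label{ex:26}
Take variables $z_0,\ldots,z_5,u_0,u_1$ and $Q=\spann{e,g}$. Put $z(t)=\sum t^iz_i$, $u(t)=u_0+tu_1$ and $q(t)=e-tg$. Let $K\subset S\otimes Q$ be generated by the ten coefficients of $z(t)q(t)$ and $u(t)q(t)$, and let $M$ be the quotient. For $t\neq t'$, the product of a form killing $q(t)$ and a form killing $q(t')$ kills $Q$. Such products span $S_2$, so $M$ has Hilbert function $(2,6)$.

We have $\dim\Hom(K,M_1)=60$. A homomorphism of degree $-1$ sends $z(t)q(t)$ and $u(t)q(t)$ to polynomials $\zeta,\eta\in Q[t]$ of degrees at most $6$ and $2$, with $u(t)\zeta=z(t)\eta$. The two sides have coefficients in complementary subspaces of $M_1$, so both vanish. Hence $\zeta$ and $\eta$ are multiples of $q(t)$, which leaves $6+2$ parameters. By (P3) the tangent space has dimension at most $68+48=116$.
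\end{example}

\begin{example}[$\cZ^5_{3,5}$]\label{ex:35}
Let $Q=\spann{a,b,c}$. Define $\Lambda^2W\to Q$ by sending $y_i\wedge y_j$, for $i<j$, to $a,b,c$ if $i+j=5,6,7$ respectively, and to zero otherwise. Let $K$ be the image of $S\otimes\Lambda^3W\to S\otimes\Lambda^2W\to S\otimes Q$, where the first map is the Koszul differential. In $M=(S\otimes Q)/K$ we have $y_1a=y_3b=y_5c=0$, and $M_1$ has the basis
\begin{gather*}
p_1=y_2a=y_1b,\qquad p_2=y_3a=y_2b=y_1c,\qquad p_3=y_2c=-y_4a,\\
p_4=y_5a=y_4b=y_3c,\qquad p_5=y_5b=y_4c .
\end{gather*}
Now $y_1p_5=y_5p_1=y_2p_4=y_3p_3$ and $y_1p_5=y_4p_2=-y_3p_3$, so all these elements vanish. It follows that $y_1,y_3,y_5$ kill $M_1$, and hence $p_1,p_2,p_4,p_5$ lie in the socle. Finally $y_2p_3=-y_4p_1=0$ and $y_4p_3=y_2p_5=0$. Thus $M$ has Hilbert function $(3,5)$.

The Koszul syzygies embed $\Hom(K,M)$ in the kernel of $\Hom(\Lambda^3W,M)\to\Hom(\Lambda^4W,M)$. By self-duality this map is the Koszul differential $\Lambda^2W\otimes M\to W\otimes M$. The cokernel of $\Lambda^2W\otimes M_0\to W\otimes M_1$ is $\Tor_1(M,\kk)_2$, which vanishes because $K$ is generated in degree one. So $\dim\Hom(K,M)\leq50+(30-25)$, and the tangent space has dimension at most $55+40=95$.
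\end{example}

\begin{example}[$\cZ^5_{4,4}$]\label{ex:44}
Write a quintuple in $\Hom(Q,P)$ as one matrix with entries in $W^*$. For general $\alpha_i,\beta_i,\gamma_i\in W^*$ take
\[
A=\begin{bmatrix}0&\gamma_1&\gamma_2&\gamma_3\\\alpha_1&\beta_1&0&0\\\alpha_2&0&\beta_2&0\\\alpha_3&0&0&\beta_3\end{bmatrix},
\]
with rows and columns numbered $0,\ldots,3$. Any five of the nine forms are independent. The spaces $U_i=\spann{\alpha_i,\beta_i,\gamma_i}$ have zero common intersection, and the sum of the $\Lambda^2U_i$ is direct. Indeed, both conditions hold for $\spann{w_1,w_2,w_4}$, $\spann{w_1,w_3,w_5}$, $\spann{w_2,w_3,w_4+w_5}$, where the $w_k$ form a basis of $W^*$.

With products taken in the exterior algebra, \eqref{eq:tan} reads $AF=FA=0$ and $AD+EA=0$. We use Cartan's lemma: if $\sum\ell_km_k=0$ with the $\ell_k$ independent, then the $m_k$ lie in the span of the $\ell_k$. Below, $i,j\in\{1,2,3\}$.

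A column $f$ of $F$ satisfies $\alpha_if_0+\beta_if_i=0$ for all $i$. So $f_0=0$ and $f_i\in\kk\beta_i$, and then $\sum\gamma_if_i=0$ gives $f=0$. Apply the same reasoning to column $j$ of $D$, modulo $\beta_j,\gamma_j$. It shows that $D_{kj}\in\spann{\beta_j,\gamma_j}$ for all $k\neq j$, including $k=0$. Symmetrically, $E_{ik}\in\spann{\alpha_i,\beta_i}$ for $k\neq i$.

We now subtract inner solutions $(TA,-AT)$. Using the entries $T_{kj}$ and $T_{i0}$, we arrange that $D_{kj}=d_{kj}\gamma_j$ for $k\neq j$ and $E_{i0}=e_i\alpha_i$, with scalars $d_{kj},e_i$. For $i\neq j$, entry $(i,j)$ of $AD+EA=0$ is
\[
(d_{0j}+e_i)\alpha_i\gamma_j+d_{ij}\beta_i\gamma_j+E_{ij}\beta_j=0 .
\]
Hence $d_{ij}=0$, $E_{ij}=0$, and all $d_{0j}$ and $-e_i$ have a common value, which we remove using $T_{00}$. Entry $(i,i)$ gives $D_{ii}-E_{ii}\in\kk\beta_i$, so using $T_{ii}$ we get $D_{ii}=E_{ii}$. Subtracting a scalar solution gives $E_{00}=0$.

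Entries $(0,i)$ and $(i,0)$ are now
\[
\gamma_iD_{ii}+E_{0i}\beta_i=0,\qquad\alpha_i(D_{00}-D_{ii})+\beta_iD_{i0}=0 .
\]
They give $D_{00}\in\bigcap U_i=0$. They then give $D_{ii}=c_i\beta_i$, $E_{0i}=u_i\beta_i-c_i\gamma_i$ and $D_{i0}=v_i\beta_i-c_i\alpha_i$ for some scalars $c_i,u_i,v_i$. Entry $(0,0)$ becomes $\sum(v_i\gamma_i\beta_i+u_i\beta_i\alpha_i-2c_i\gamma_i\alpha_i)=0$, so these scalars vanish. The tangent space has dimension at most $80+16+5=101$.
\end{example}

\begin{example}[$\cW^5_{3,2,3}$ and $\cW^6_{2,3,3}$]\label{ex:W1}
Let $X$ be a space of $c\in\{2,3\}$ variables. Put $P=\Sym^2X$ if $c=2$, and $P=\Sym^2X/\spann{y_1^2,y_2^2,y_3^2}$ if $c=3$. Let $f_1,f_2,f_3\in\Sym^2X$ map to a basis $p_1,p_2,p_3$ of $P$. Let $\dim G=4-c$, and take nonzero $\theta_1,\theta_2,\theta_3\in G^*$, any two of which span $G^*$. On $M=(\kk e\oplus Xe\oplus P)\oplus G$, let $X$ act by multiplication on the first summand and by zero on $G$. Let three further variables act by $u_i=p_i\otimes\theta_i$. Comparing coefficients gives two facts.
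\begin{enumerate}
\item[(U)] If $h_1,h_2,h_3\in M$ and $u_ih_j=u_jh_i$ for all $i,j$, then the $h_i$ have zero $G$-components.
\item[(X)] If $h\colon X\to M$ is linear and $xh(x')=x'h(x)$ for all $x,x'$, then $h(x)\equiv bxe$ modulo $G+P$, for a scalar $b$.
\end{enumerate}
The relation module $K$ is generated by the $u_ie$, the $xg$ with $x\in X$ and $g\in G$, and the elements $fe-k$, where $f\in\Sym^2X$ and $k\in\spann{u_1,u_2,u_3}\otimes G$ have equal images in $P$. This gives $9+c(4-c)$ generators.

Let $\varphi\in\Hom(K,M)$. By (U), $\varphi(u_ie)$ has no $G$-component. By (X), $\varphi(xg)\equiv b(g)xe+\beta_xg$ modulo $P$, where $b\in G^*$ and $\beta_x\in\End G$. We claim that $\beta_x$ is scalar, which needs proof only for $c=2$. For $g\in\ker\theta_i$ we have $x\varphi(u_ig)=\theta_i(\beta_xg)p_i$. As a function of $x$, the left side is zero or injective, while the right side has rank at most one. So $\beta_x$ preserves the three lines $\ker\theta_i$, and it is scalar.

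Thus $3(c+1)+(4-c)+c=3c+7$ linear conditions force all $\varphi(u_ie)$ and $\varphi(xg)$ into $P$. Impose these conditions. Then $x\varphi(fe-k)=\varphi(xfe)$. So modulo $G+P$, the element $\varphi(fe-k)$ is a function $\gamma(f)$ of $f$ alone. By (X), $\gamma(x'x'')=\ell(x'')x'e$ for a linear form $\ell$, and symmetry in $x',x''$ gives $\ell=0$. Next, $u_j\varphi(\theta_i(g)f_ie-u_ig)=-\varphi(u_iu_jg)$ is symmetric in $i,j$, and $u_j\varphi(fe)=0$ whenever $f$ maps to zero in $P$. With (U), this shows that the $G$-components vanish too. Hence $\varphi(K)\subset P$.

We conclude that $\dim\Hom(K,M)\leq3(9+c(4-c))+3c+7=52$ in both cases. The tangent space has dimension at most $92$ for $c=2$ and at most $100$ for $c=3$.
\end{example}

\begin{example}[$\cW^6_{2,2,4}$]\label{ex:W2}
Take variables $x,y,z,u_1,u_2,u_3$ and generators $e,g$. Let $K$ be generated by the nine elements
\[
u_1e,\ u_2e,\ u_3e,\quad xg,\ yg,\quad x^2e-u_1g,\quad y^2e-u_2g,\quad ze-u_3g,\quad xye-zg .
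\]
The quotient $M$ has shape~\eqref{eq:shape}, with $G=\kk g$, $C=\spann{xe,ye}$ and $P=\spann{u_1g,u_2g,u_3g,zg}$. Facts (U) and (X) hold for $X=\spann{x,y}$.

Let $\gamma_1,\ldots,\gamma_4$ be the values of $\varphi\in\Hom(K,M)$ on the last four generators. As before, $9+3$ conditions force the first five values into $P$. Then $u_j\gamma_i=-\varphi(u_iu_jg)$ for $i\leq3$, so $\gamma_1,\gamma_2,\gamma_3$ have no $G$-component. Three more conditions force $\gamma_3\in P$. The equalities $y\gamma_1=x\gamma_4$ and $x\gamma_2=y\gamma_4$ give $\gamma_1,\gamma_2\in P$ and $\gamma_4\in G+P$. Finally $u_1\gamma_4=z\gamma_1-x^2\gamma_3=0$, so $\gamma_4\in P$. Thus $\dim\Hom(K,M)\leq36+15$, and the tangent space has dimension at most $51+48=99$.
\end{example}

We now turn to the classification. Following~\cite{JS}, we divide it according to the order of nilpotency. Fix an elementary component $Z$ of $C_n(\MM_8)$, so that $n\geq4$ by (P5). Let $\xx$ be a general nilpotent tuple in $Z$. It lies on no other component, so it is not cleavable and $M$ is indecomposable. By (P1), for each $k$ the rank of $x_1^k$ bounds the rank of the $k$-th power of any element of $\mm$ at any nilpotent point of $Z$.

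If $M$ or $M^\vee$ is cyclic, then by (P3) and (P6) the component $Z$ is $\cW^n_{1,4,3}$ or its transpose. \emph{From now on we assume that neither is cyclic.}

\subsection{Tuples with nonzero cube}

\begin{proposition}\label{prop:cube}
We have $x_1^3=0$, and hence $\mm^3M=0$.
\end{proposition}
\begin{proof}
Otherwise, by (P4), $t=x_1$ has Jordan type $(4,2,1,1)$, $(4,2,2)$ or $(4,3,1)$. We show that $\xx$ is cleavable in each case. Write $V=\kk[t]e\oplus V'$ with $\dim\kk[t]e=4$. Subtracting polynomials in $t$, we assume that $x_ie\in V'$ for $i\geq2$.

\smallskip\noindent\textbf{Types $(4,2,1,1)$ and $(4,2,2)$.}
Write $V'=F\oplus F'$, where $F$ is free over $R=\kk[t]/(t^2)$ and $tF'=0$. Put $\bar F=F/tF$. The rank of $(t+\lambda x_i)^2$ is maximal at $\lambda=0$, so $tx_i$ maps $\ker t^2$ into $\im t^2$. Hence $x_i$ induces zero on $\bar F$.

Let $a_i\in\bar F$ be the class of $x_ie$, and let $b_i=(t^2e)^*x_i\in\bar F^*$. Commutativity gives $b_i(a_j)=b_j(a_i)$. So the pairs $(a_i,b_i)$ span an isotropic subspace of the symplectic space $\bar F\oplus\bar F^*$. If it has dimension at most one, Lemma~\ref{lem:four} applies. We may therefore assume that $F'=0$ and that $(a_2,b_2),(a_3,b_3)$ are independent.

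Write the component of $x_if$ in $\kk[t]e$ as $\tilde b_i(f)t^2e$, with $\tilde b_i\in\Hom_R(F,R)$. The pairs $(x_ie,\tilde b_i)$ are isotropic over $R$ as well, so they lie in the $R$-span of those with $i=2,3$. Subtracting elements of $\kk[t]x_2+\kk[t]x_3$, we get $x_ie=0$ and $x_i|_F=tm_i$ for $i\geq4$, with $m_i\in\End\bar F$. Commutativity gives $m_ia_j=0$ and $b_jm_i=0$ for $j=2,3$. If all $m_i$ vanish, we conclude by (P5) and Lemma~\ref{lem:sub}. Otherwise $a_2,a_3$ are dependent, and so are $b_2,b_3$. After a linear change we have $b_2=0$ and $a_3=0$, and then $\ker b_3=\kk a_2$.

Put $f=x_2e$. For $i\geq3$ we have $x_if=x_2x_ie\in x_2tF=0$. The vector $x_2f$ lies in $\kk t^3e+tF$ and is killed by $x_3$, so $x_2f=\delta t^3e+\alpha tf$ for some scalars $\alpha,\delta$. Let $\phi\in V^*$ vanish on $\kk e+tV$, with $\phi(f)=1$. Then $\phi x_2=e^*$ and $\phi x_i=0$ for $i\neq2$. Adding $\lambda\,tf\otimes\phi$ to $x_2$ preserves commutativity and adds $\lambda$ to $\alpha$. Since cleavability is closed, we may assume $\alpha\neq0$. Now $v=\alpha f+\delta t^2e$ and $\theta=\alpha\phi+(te)^*$ are killed by $x_2-\alpha x_1,x_3,\ldots,x_n$, and $\theta(v)=\alpha^2$. So Lemma~\ref{lem:rankone} applies.

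\smallskip\noindent\textbf{Type $(4,3,1)$.}
Let $f$ and $g$ generate the blocks of sizes $3$ and $1$.

\emph{Suppose first that $f$ occurs in some $x_ie$.} We may assume $f=x_2e$. Since $M$ is not cyclic, $Se$ equals $R=\kk[t]e\oplus\kk[t]f$. Subtracting polynomials in $t$ and $y=x_2$, we get $x_ie=0$ for $i\geq3$. Then $x_i=v_i\otimes g^*$, where $v_i\in\spann{t^3e,t^2f}$ lies in the socle. If the $v_i$ span at most a line, we use (P5) and Lemma~\ref{lem:sub}. Otherwise they span $\spann{t^3e,t^2f}$. This plane contains $yg$, so we may assume $yg=0$. As $t^2y^2e=0$, we have $y^2e=(t^2p+tyq)e$ for some $p,q\in\kk[t]$. The algebras
\[
R_\lambda=\kk[t,y]/\bigl(y^2-t^2p-tyq,\ t^3(t-\lambda),\ t^2(t-\lambda)y\bigr)
\]
all have degree $7$, and $R_0\simeq R$. The elements $t^2(t-\lambda)$ and $t(t-\lambda)y$ are killed by $t$ and $y$, and they specialize to $t^3e$ and $t^2f$. Using them to deform the $v_i$ gives commuting tuples on $R_\lambda\oplus\kk g$, in which $t$ has eigenvalues $0$ and $\lambda$.

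The case where $te$ occurs in some $x_if$ is the transpose of this one.

\emph{In the remaining case}, the part of $x_i$ in $\Hom(\spann{e,f},\spann{t^3e,t^2f})$ does not affect commutativity. Omitting this part, we have for $i\geq2$
\[
x_ie=c_itf+\gamma_ig,\qquad x_if=b_it^2e+a_itf+\delta_ig,\qquad x_ig=\alpha_it^3e+\beta_it^2f .
\]
Regard $a,b,c,\alpha,\beta,\gamma,\delta$ as vectors in $\kk^{n-1}$. Commutativity is equivalent to
\begin{equation}\label{eq:wedges}
c\wedge b+\gamma\wedge\alpha=c\wedge a+\gamma\wedge\beta=a\wedge b+\delta\wedge\alpha=\delta\wedge\beta=0 .
\end{equation}
If $b\wedge c=0$, Lemma~\ref{lem:four} applies. So assume that $\Pi=\spann{b,c}=\spann{\alpha,\gamma}$ is a plane.

Suppose that $a\notin\Pi$. Then $\gamma\in\Pi\cap\spann{a,c}=\kk c$, and likewise $\alpha\in\kk b$. After rescaling $g$ we have $\gamma=c$, $\alpha=-b$, $\beta\in-a+\kk c$ and $\delta\in a+\kk b$. The last equation forces $\delta=a=-\beta$. Then $x_ix_j=0$ for all $i,j\geq2$, and Lemma~\ref{lem:sqzero} applies.

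Suppose that $0\neq a\in\Pi$. Replacing $e$ by $e+\lambda f$ changes $(b,c)$ to $(b,c+\lambda a)$. Replacing $f$ by $f+\lambda te$ changes it to $(b-\lambda a,c)$. In both cases we subtract polynomials in $t$ to restore the condition $x_ie\in V'$. One of these substitutions achieves $b\wedge c=0$.

Finally suppose that $a=0$. Then $\beta\in\kk\gamma$ and $\delta\in\kk\alpha$. The solutions of~\eqref{eq:wedges} in $\Pi^7$ with $a=0$ and $b\wedge c\neq0$ thus form a set of dimension at most $4+3+2=9$. The whole solution set in $\Pi^7$ is defined by four equations, so its components have dimension at least $10$. Hence $\xx$ is a limit of tuples from the previous paragraph.
\end{proof}

\subsection{Tuples with zero cube and nonzero square}

\begin{proposition}\label{prop:square}
If $\mm^2M\neq0$, then up to transposition $Z$ is $\cW^n_{3,2,3}$, $\cW^n_{2,2,4}$ or $\cW^n_{2,3,3}$.
\end{proposition}
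\begin{proof}
Since $M$ is indecomposable, its socle $P$ lies in $\mm M$. Consider the graded module with pieces
\[
\bar Q=M/(0:\mm^2)_M,\qquad C=\mm M/P,\qquad\bar P=\mm^2M,
\]
of dimensions $q,c,p$. It is generated by $\bar Q$ and has socle $\bar P$. With $r=\dim M/\mm M$ and $s=\dim P$, we have $r+c+s=8$, $r\geq\max(2,q)$ and $s\geq\max(2,p)$. Transposition exchanges $q$ and $p$, so we assume $q\leq p$. Let $\bar W$ be the space of linear forms modulo those which kill the graded module, and let $m=\dim\bar W$. We claim:
\begin{equation}\label{eq:star}
\text{no hyperplane $H\subset\bar W$ with $H\bar Q\neq C$ kills a nonzero $v\in C$.}
\end{equation}
Suppose otherwise, and let $0\neq\theta\in C^*$ vanish on $H\bar Q$. Lift $v$ to $V$ and extend $\theta$ to $V$. After a linear change of variables, both are killed by $x_2,\ldots,x_n$, and neither is killed by $x_1$. Lemma~\ref{lem:rankone} gives $\theta(v)=0$. Then $x_1+\lambda v\otimes\theta$ is nilpotent with cube $\lambda\,x_1v\otimes\theta x_1$, which contradicts the maximality of the rank of $x_1^3$. (This is a rank one case of the ``deformations in the middle'' of \cite[\S6.3]{JS}.) Note that~\eqref{eq:star} implies $m\geq2$.

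\smallskip\noindent\textbf{Case 1: $\bar We=C$ for some $e\in\bar Q$.}
A form killing $e$ kills $C$, so it maps $\bar Q$ into the socle and is zero in $\bar W$. We may thus identify $\bar W$ with $C$. Multiplication becomes a surjection $\mu\colon\Sym^2C\to\bar P$, and $\bar Q$ becomes a space of operators $T\in\End C$ with $\mu(Tv,v')=\mu(v,Tv')$, containing the identity.

Let $q=1$. By~\eqref{eq:star}, $\mu(v,-)$ has rank at least two for all $v\neq0$. A pencil of quadrics has a singular member, so $p\geq3$. Hence $c\geq2$, $s\geq3$ and $r\geq2$. This leaves $(r,c,s)=(3,2,3)$, $(2,2,4)$ or $(2,3,3)$, and $\xx$ has shape~\eqref{eq:shape}, as required.

Let $q\geq3$. Then $p=3$ and $c=2$, so $\mu$ is an isomorphism and every $T$ is scalar, a contradiction.

Let $q=2$, so that $\bar Q=\spann{1,T}$ with $T$ singular and nonzero. If $T$ has rank one, then $H=\ker T$ kills $\im T$, contradicting~\eqref{eq:star}. Otherwise either $\dim\ker T=1$, or $c=4$ and $p=2$. The map $\mu$ induces a pairing $\ker T\times\coker T\to\bar P$ of spaces of equal dimension. In both situations some nonzero $v\in\ker T$ therefore has $\mu(v,-)$ of rank at most one. This $v$ is killed by a hyperplane $H\supset\im T$, and $H\bar Q=H$. Again this contradicts~\eqref{eq:star}.

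\smallskip\noindent\textbf{Case 2: $\bar We\neq C$ for all $e\in\bar Q$.}
If $q\geq3$, then $c=2$, and $\bar Q$ is a space of maps $\bar W\to C$ of rank at most one, with no common image. Such maps have a common kernel of codimension one. This gives $m=1$, which is impossible. Hence $q=2$, $c\leq4$ and $c+p\leq6$.

Suppose that $m<c$. If $m=2$, then $p\leq3\leq c$. So some nonzero $w\in\bar W$ is not injective on $C$, and $H=\kk w$ contradicts~\eqref{eq:star}. If $m=3$, then $c=4$ and $p=2$. The maps $H\otimes\bar Q\to C$ and $C\to H^*\otimes\bar P$ are then square. Their determinants are quadratic forms on the projective plane of hyperplanes $H$, and a common zero contradicts~\eqref{eq:star}.

Suppose that $m\geq c$. Choose a basis $e,e'$ of $\bar Q$ with $\rho=\dim\bar We$ maximal, and a nonzero $w\in\bar W$ with $we=0$. Then $v=we'$ is nonzero, and $v\in\bar We$ by maximality of $\rho$. So $\rho<c\leq2\rho-1$, and $c\leq4$ forces $\rho=c-1$. Thus $H=\{w'\mid w'e'\in\bar We\}$ is a hyperplane. It satisfies $H\bar Q\subset\bar We$ and $Hv=wHe'\subset\bar Wwe=0$. This last contradiction to~\eqref{eq:star} shows that Case 2 does not occur.
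\end{proof}

\begin{proposition}\label{prop:belowW}
The loci $\cW^4_{3,2,3}$, $\cW^5_{2,2,4}$ and $\cW^5_{2,3,3}$ are not components.
\end{proposition}
\begin{proof}
Take a general tuple~\eqref{eq:shape}. After a linear change of variables, $c_1,\ldots,c_c$ is a basis of $C$ and the other $c_i$ vanish.

For $\cW^4_{3,2,3}$, choose a nonzero pair $(g_3,g_4)\in G^2$ with $x_3g_4=x_4g_3$; these are three equations in four unknowns. All nonzero maps $G\to P$ in the pencil $\spann{x_3,x_4}$ are injective, so $g_3,g_4$ are independent. For $i=3,4$, add to $x_i$ the operator which sends $e$ to $\lambda g_i$, sends $c_j$ to $\lambda x_jg_i$ for $j=1,2$, and kills $G+P$. The new tuple commutes. For $\lambda\neq0$ its module is cyclic, so it lies outside the locus.

For the other two loci we prove cleavability. Here $G=\kk g$, and $P'=\spann{x_{c+1}g,\ldots,x_5g}$ is a general hyperplane of $P$. The form $\mu$ modulo $P'$ is nondegenerate. So after adding an element of $C$ to $g$, we have $x_ig\in P'$ for all $i$. The space $\bar P=\im\mu$ has dimension three, and $P=P'+\bar P$. Write $P'=P_0\oplus P''$ with $P_0=P'\cap\bar P$.

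Let $R=\kk e\oplus C\oplus\bar P$ be the graded quotient of $\kk[y]=\kk[y_1,\ldots,y_c]$ defined by $\mu$, and let $\mathfrak n=(y_1,\ldots,y_c)$. Then $V=R\oplus\kk g\oplus P''$. Let the $y_i$ act by multiplication on $R$ and by zero on the other summands. Our tuple lies in the commutative algebra generated by the $y_i$ and by $\Hom(R/\mathfrak nR\oplus\kk g,\,P_0\oplus P'')$. By Lemma~\ref{lem:sub}, it is enough to deform $(R,P_0)$ to pairs $(R_\lambda,P_\lambda)$, where $R_\lambda$ is a non-local quotient of $\kk[y]$ and $P_\lambda\subset\mathfrak nR_\lambda$ is a plane killed by $\mathfrak n$.

If $c=2$, then $R=\kk[y]/\mathfrak n^3$, and $P_0$ is spanned by coprime quadrics $f_1,f_2$. Put $I_\lambda=(f_1+\lambda y_1,f_2+\lambda y_2)$, $R_\lambda=\kk[y]/\mathfrak nI_\lambda$ and $P_\lambda=I_\lambda/\mathfrak nI_\lambda$. The ideal $I_\lambda$ is a complete intersection of colength $4$, so these spaces have constant dimensions $6$ and $2$. For $\lambda\neq0$ the origin is a reduced point of $V(I_\lambda)$, so $R_\lambda$ is not local.

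If $c=3$, then $\ker\mu$ is spanned by a regular sequence $f_1,f_2,f_3$, and $R$ is the quotient of $B_0=\kk[y]/(f_1,f_2,f_3)$ by its socle. By Gorenstein duality, $P_0$ consists of the quadrics in $B_0$ killed by some nonzero linear form $\ell$. Choose the basis $f_i$ so that $f_1,f_2,\ell$ is a regular sequence. Put
\[
B_\lambda=\kk[y]/(f_1,f_2,f_3+\lambda\ell),\qquad R_\lambda=B_\lambda/(0:\mathfrak n),\qquad P_\lambda=\bigl(0:(\ell)+\mathfrak n^2\bigr)/(0:\mathfrak n).
\]
Each $B_\lambda$ is Gorenstein of degree $8$, so the two annihilators have constant dimensions $1$ and $3$. For $\lambda\neq0$, the local ring of $B_\lambda$ at the origin has Hilbert function $(1,2,1)$. Hence $R_\lambda$ is not local and $P_\lambda\subset\mathfrak nR_\lambda$.
\end{proof}

\subsection{Tuples with zero square}

If $\mm^2M=0$, then $Z=\cZ^n_{r,s}$ with $r+s=8$. Since neither $M$ nor $M^\vee$ is cyclic, we have $r,s\geq2$.

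\begin{proposition}\label{prop:belowZ}
The loci $\cZ^4_{3,5}$ and $\cZ^7_{2,6}$ are not components.
\end{proposition}
\begin{proof}
For $\cZ^4_{3,5}$, take general maps $x_i\colon Q\to P$. The system $\theta_ix_j=\theta_jx_i$ for $\theta_1,\ldots,\theta_4\in P^*$ has $18$ equations and $20$ unknowns, so it has a nonzero solution. Choose $0\neq p\in P$ killed by all $\theta_i$. The matrices $x_i+\lambda p\otimes\theta_i$ commute and are nilpotent. Their products $\lambda p\otimes\theta_ix_j$ are not all zero for $\lambda\neq0$, so this family leaves the locus.

For $\cZ^7_{2,6}$, let $x_i$ be multiplication by $t^i$ on $V=\kk[t]/(t^8)$. This tuple is a limit of diagonalizable ones. Put $Q=\spann{1,t}$ and $P=\spann{t^2,\ldots,t^7}$. Conjugate by $1_Q\oplus\lambda^{-1}1_P$, multiply by $\lambda$, and let $\lambda\to0$. The limit consists of the blocks $Q\to P$ of the $x_i$. As a pair of maps $W\to P$ it is the indecomposable $6\times7$ Kronecker pencil, whose $\GL(W)\times\GL(P)$-orbit is dense. So the whole locus lies in the closure of the diagonalizable tuples.
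\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} and of the values in Table~\ref{tab:quot}]
By (P5) we may assume $n\geq4$. By (P6), Propositions~\ref{prop:cube} and~\ref{prop:square}, and the remark opening this subsection, every elementary component is one of the thirteen loci of \S\ref{ssec:examples}.

Suppose that one of these loci, say $\mathcal L^n$, is a component. Then $(\mathcal L^n)^+$ is elementary by Lemma~\ref{lem:ext}, so it is again one of the thirteen loci. It dominates $\mathcal L^n$, so it equals $\mathcal L^{n+1}$. Each locus is a component for $n=n_0$, by (P6), (P8) and Examples~\ref{ex:26}, \ref{ex:35}, \ref{ex:W1} and~\ref{ex:W2}. It is not a component for $n=n_0-1$, by (P5) and Propositions~\ref{prop:belowW} and~\ref{prop:belowZ}. Hence it is a component exactly when $n\geq n_0$. This gives $3,7,11,11,13$ elementary components for $n=4,5,6,7$ and $n\geq8$.

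By (P2), the components having a summand of degree one correspond to the components in degree $7$. By (P7) there are $2,8,11,13,13$ of them, and the only other non-elementary component is the sum of two copies of $\cZ^n_{2,2}$. The totals are $6,16,23,25,27$.

Non-elementary components have smooth points by (P2) and (P7). The elementary ones other than $\cZ^4_{4,4}$ have smooth points by (P6), Examples~\ref{ex:26}--\ref{ex:W2} and Lemma~\ref{lem:ext}.

Finally, a general module in $\cZ^n_{r,s}$ or $\cW^n_{r,c,s}$ needs $r$ generators, and its dual needs $s$. A direct sum of modules with disjoint supports needs the maximum of the numbers needed by its summands. Together with (P3) and (P7), this gives Table~\ref{tab:quot}.
\end{proof}

\begin{thebibliography}{CEVV}
\small
\bibitem[ARS]{ARS} M.~Auslander, I.~Reiten, S.~Smal\o, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.
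\bibitem[CEVV]{CEVV} D.~Cartwright, D.~Erman, M.~Velasco, B.~Viray, \emph{Hilbert schemes of 8 points}, Algebra Number Theory 3 (2009), 763--795.
\bibitem[CBS]{CBS} W.~Crawley-Boevey, J.~Schr\"oer, \emph{Irreducible components of varieties of modules}, J.~Reine Angew. Math. 553 (2002), 201--220.
\bibitem[GK\v{S}]{GKS} M.~Ga{\l}\k{a}zka, H.~Keneshlou, K.~\v{S}ivic, \emph{Components of Hilbert schemes of low degree and smoothable algebras}, arXiv:2512.09428.
\bibitem[Ger]{Ger} M.~Gerstenhaber, \emph{On dominance and varieties of commuting matrices}, Ann. of Math. 73 (1961), 324--348.
\bibitem[Gur]{Gur} R.~Guralnick, \emph{A note on commuting pairs of matrices}, Linear Multilinear Algebra 31 (1992), 71--75.
\bibitem[IE]{IE} A.~Iarrobino, J.~Emsalem, \emph{Some zero-dimensional generic singularities; finite algebras having small tangent space}, Compositio Math. 36 (1978), 145--188.
\bibitem[Jel]{Jel} J.~Jelisiejew, \emph{Elementary components of Hilbert schemes of points}, J.~London Math. Soc. 100 (2019), 249--272.
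\bibitem[J\v{S}]{JS} J.~Jelisiejew, K.~\v{S}ivic, \emph{Components and singularities of Quot schemes and varieties of commuting matrices}, J.~Reine Angew. Math. 788 (2022), 129--187. References are to arXiv:2106.13137.
\bibitem[MT]{MT} T.~Motzkin, O.~Taussky, \emph{Pairs of matrices with property L. II}, Trans. Amer. Math. Soc. 80 (1955), 387--401.
\bibitem[Sch]{Sch} I.~Schur, \emph{Zur Theorie der vertauschbaren Matrizen}, J.~Reine Angew. Math. 130 (1905), 66--76.
\bibitem[\v{S}iv]{Siv} K.~\v{S}ivic, \emph{On varieties of commuting triples}, Linear Algebra Appl. 428 (2008); parts II and III, ibid. 437 (2012).
\end{thebibliography}

\end{document}
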